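\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title[Brownian motion conditioned to hit the origin]{On the regularity of the Dirichlet form of three-dimensional Brownian motion conditioned to hit the origin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fitzsimmons and Li proved that the energy form on $\R^3$ with weight $e^{-2\gamma|x|}/|x|^2$ is a regular Dirichlet form with core $C_c^\infty(\R^3)$. Their proof uses the classification of point interactions, and a later proof by Li and Lou uses the theory of Muckenhoupt weights. We give a short proof that needs neither. The function $|x|^{-2}$ is a multiple of the time integral of the Poisson kernel. Poisson smoothing is therefore a contraction for this weight, and it converges by Fatou's lemma. We also recover briefly that the origin is not polar and that the associated diffusion is not a semi-martingale.
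\end{abstract}

\maketitle

\section{Introduction}

In the polymer model of Cranston, Koralov, Molchanov, and Vainberg \cite{CKMV}, a Brownian path in $\R^3$ is attracted to the origin by a potential of zero range. When the attraction is strong enough, a long polymer is described by a diffusion $X$ with drift $\nabla\log\psi_\gamma$ away from $0$, where $\gamma>0$ and
\[
\psi_\gamma(x):=\sqrt{\frac{\gamma}{2\pi}}\,\frac{e^{-\gamma|x|}}{|x|}.
\]
Fitzsimmons and Li \cite{FL} studied $X$ by means of the probability measure $m(dx):=\psi_\gamma(x)^2dx$ and the \emph{energy form}
\begin{equation}\label{form}
\begin{aligned}
&\F:=\{u\in L^2(m):\nabla u\in L^2(m)\},\\
&\E(u,v):=\frac12\int_{\R^3}\nabla u\cdot\nabla v\,dm,\qquad u,v\in\F,
\end{aligned}
\end{equation}
in which $\nabla u$ is the distributional gradient. Their main theorem \cite[Theorem~2.1]{FL} says that \eqref{form} is a regular Dirichlet form with core $C_c^\infty(\R^3)$. The substance of this is the density of $C_c^\infty(\R^3)$ in $\F$. The pole of $\psi_\gamma$ cannot be cut out, because $\{0\}$ has positive capacity. Nor does the usual proof that mollifiers converge apply, because translations are unbounded on $L^2(m)$.

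We know of two earlier proofs. The original one takes the generators of \eqref{form} and of the closure of $(\E,C_c^\infty(\R^3))$ and turns both into self-adjoint extensions of $\frac12\Delta|_{C_c^\infty(\R^3\setminus\{0\})}$. The classification of these extensions shows that the two agree. (This also identifies the generator, which is not part of the theorem and is not reproved here.) The simpler proof of Li and Lou \cite[\S2.1]{LL} reduces the problem by a cut-off to the weight $|x|^{-2}$, and then quotes the density theorem for Muckenhoupt weights \cite{K}. That theorem rests on the weighted maximal inequality \cite{M}. For power weights the maximal inequality can be bypassed, as Dipierro and Valdinoci \cite[\S\S4--6]{DV} do in a fractional setting. One estimates the averages of the weight over balls by splitting into regions, deduces a uniform bound for mollifiers, and then approximates by continuous functions in the weighted norm.

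Our proof smooths with the Poisson kernel $p_t$ instead of a compactly supported mollifier. The estimates on the weight are then replaced by the identity
\[
p_t*|x|^{-2}=(t^2+|x|^2)^{-1}.
\]
It makes smoothing a contraction, and for a contraction Fatou's lemma gives convergence directly. Thus no spectral theory, maximal function, Poincar\'e or Hardy inequality, or auxiliary approximation in the weighted space is needed.

The ingredients are classical, and our contribution is the choice of kernel for this problem. The cut-off reduction is that of \cite{LL}. The use of Jensen's inequality and Fubini's theorem to move a convolution onto the weight is standard; see \cite[\S4]{DV}. The identity above expresses the well-known fact that M.~Riesz's kernel $|x|^{-2}$ is, up to a constant, the Green function of the Cauchy process in $\R^3$. The contraction property is the familiar one for excessive measures, and the step from it to convergence is F.~Riesz's lemma on convergence of norms.

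The whole proof is in Section~\ref{S2}; see Theorem~\ref{main}. Sections~\ref{S3} and~\ref{S4} are not needed for it. There we derive two further results of \cite{FL} from one integration by parts: the origin has positive capacity (Proposition~\ref{origin}), and $X$ is not a semi-martingale (Theorem~\ref{semi}).

\subsection*{Notation}
Function spaces are over $\R^3$, and $C_c$ consists of the continuous functions of compact support. The norm of $L^2(\nu)$, for scalar or vector-valued functions, is $\|\cdot\|_\nu$. We put $\E_1(u,u):=\E(u,u)+\|u\|_m^2$ and give $\F$ the norm $\E_1(u,u)^{1/2}$, which is equivalent to $\|(u,\nabla u)\|_m$. A \emph{core} is a subset of $\F\cap C_c$ that is dense in $\F$ and uniformly dense in $C_c$. A Dirichlet form is \emph{regular} if it has a core. Other terminology follows \cite{FOT}.

\section{The energy form and the Poisson kernel}\label{S2}

\begin{theorem}[Fitzsimmons and Li]\label{main}
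For every $\gamma>0$, the form \eqref{form} is a regular Dirichlet form on $L^2(m)$, and $C_c^\infty(\R^3)$ is a core.
\end{theorem}

The Poisson kernel of $\R^3$ is
\[
p_t(x):=\frac{t}{\pi^2(t^2+|x|^2)^2},\qquad t>0 .
\]
It is a smooth, even probability density, and $p_t*p_s=p_{t+s}$. As $t\downarrow0$, we have $p_t*f\to f$ in $L^2(dx)$ for $f\in L^2(dx)$, and uniformly for $f\in C_c$; see \cite[Chapter~III, \S2]{S}. Put $h(x):=|x|^{-2}$ and $\mu(dx):=h(x)\,dx$.

\begin{lemma}\label{key}
If a vector-valued function $F$ belongs to $L^2(dx)\cap L^2(\mu)$, then $p_t*F\to F$ in $L^2(\mu)$ as $t\downarrow0$.
\end{lemma}

\begin{proof}
Direct integration gives $h=2\pi^2\int_0^\infty p_s\,ds$. Hence
\begin{equation}\label{exc}
p_t*h=2\pi^2\int_t^\infty p_s\,ds\le h .
\end{equation}
Write $F_t:=p_t*F$. By Jensen's inequality and Tonelli's theorem,
\begin{equation}\label{contr}
\|F_t\|_\mu^2\le\int(p_t*|F|^2)\,h\,dx=\int|F|^2\,(p_t*h)\,dx\le\|F\|_\mu^2 .
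\end{equation}
Since $F_t\to F$ in $L^2(dx)$, every sequence $t\downarrow 0$ has a subsequence along which $F_t\to F$ a.e. Along this subsequence, apply Fatou's lemma to $2|F_t|^2+2|F|^2-|F_t-F|^2\ge0$. With \eqref{contr} this yields
\[
4\|F\|_\mu^2\le4\|F\|_\mu^2-\limsup\|F_t-F\|_\mu^2 ,
\]
which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
On each ball, $\psi_\gamma^2$ is bounded above and below by positive multiples of $h$. In particular it is bounded below by a positive constant there, so convergence in $L^2(m)$ implies convergence in $L^2_{\rm loc}(dx)$. Thus if $(u_n,\nabla u_n)\to(u,g)$ in $L^2(m)$, then $g=\nabla u$, and the form is closed. It is Markovian because $(0\vee u)\wedge1$ has gradient $1_{\{0<u<1\}}\nabla u$. The space $C_c^\infty$ lies in $\F$, and is dense in $L^2(m)$ and uniformly dense in $C_c$. It remains to approximate a given $u\in\F$ by elements of $C_c^\infty$.

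Take $\eta\in C_c^\infty$ with $\eta=1$ on the unit ball, and put $\eta_n(x):=\eta(x/n)$. Since $\nabla(\eta_nu)=\eta_n\nabla u+u\nabla\eta_n$ and $|\nabla\eta_n|=O(1/n)$, dominated convergence gives $\eta_nu\to u$ in $\F$. So we may assume that $u$ has compact support.

Then $F:=(u,\nabla u)$ lies in $L^2(dx)\cap L^2(\mu)$, the function $u_t:=p_t*u$ is smooth, and $(u_t,\nabla u_t)=p_t*F$. Fix $n$ with $\eta_nu=u$. We have $\eta_nu_t\in C_c^\infty$ and $\eta_nu_t-u=\eta_n(u_t-u)$. By the product rule and Lemma~\ref{key},
\[
\E_1(\eta_nu_t-u,\eta_nu_t-u)\le C\,\|p_t*F-F\|_\mu^2\longrightarrow0\qquad(t\downarrow0),
\]
where $C$ depends only on $\eta_n$ and $\gamma$.
\end{proof}

\begin{remark}
The space $\F$ is unchanged if the gradient in \eqref{form} is taken in the sense of distributions on $\R^3\setminus\{0\}$. Indeed, let $u$ and this gradient be in $L^2(m)$, hence in $L^2_{\rm loc}(dx)$. Test against $(1-\eta(\cdot/\epsilon))\varphi$, where $\varphi\in C_c^\infty(\R^3)$. By the Cauchy--Schwarz inequality, the term containing $\nabla\eta$ is $O(\epsilon^{-1}\epsilon^{3/2})$. Letting $\epsilon\downarrow0$ shows that the gradient is also the distributional gradient on $\R^3$.
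\end{remark}

\begin{remark}
The heavy tail of $p_t$ is essential for \eqref{exc}. Since $\Delta h=2|x|^{-4}>0$ away from $0$, a radial mollifier $\varphi$ of compact support has $\varphi*h>h$ far from the origin.
\end{remark}

\begin{remark}
The proof applies to any weight that is comparable to $h$ on each ball. It therefore covers $e^{-2\gamma|x|}/|x|^2$ for all real $\gamma$, which is the range treated in \cite{LL}. It also covers finitely many poles, since $\sum_j|x-x_j|^{-2}$ inherits the inequality $p_t*h\le h$.
\end{remark}

\section{Behavior at the origin}\label{S3}

The form $(\E,\F)$ is regular and strongly local, $1\in\F$, and $\E(1,1)=0$. It is therefore associated with a conservative $m$-symmetric diffusion $X$, with laws $\PP^x$. We use the following general facts from \cite[\S\S2.2, 5.1, 5.2, 5.4]{FOT}. Pathwise identities hold $\PP^x$-a.s.\ for quasi-every (q.e.) $x$.

\begin{itemize}
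\item[(a)] A positive Radon measure $\nu$ has \emph{finite energy} if $\int|v|\,d\nu\le C\,\E_1(v,v)^{1/2}$ for all $v\in\F\cap C_c$. Such a measure charges no set of zero capacity. It is the Revuz measure of a positive continuous additive functional $A^\nu$, which grows only when $X$ is in the support of $\nu$. In particular $A^m_t=t$.
\item[(b)] For continuous $u\in\F$ we have $u(X_t)-u(X_0)=M^u_t+N^u_t$. Here $M^u$ is a continuous martingale with $\langle M^u\rangle_t=\int_0^t|\nabla u|^2(X_s)\,ds$, and $N^u$ is a continuous additive functional with $\mathbf{E}^m[(N^u_t)^2]=o(t)$ as $t\downarrow0$.
\item[(c)] If $\nu_1,\nu_2$ have finite energy and $\E(u,v)=\int v\,d\nu_1-\int v\,d\nu_2$ for all $v\in\F\cap C_c$, then $N^u=A^{\nu_2}-A^{\nu_1}$.
\end{itemize}

\begin{proposition}[{cf.\ \cite[\S3]{FL}}]\label{origin}
The measure $\delta_0$ has finite energy, so $\{0\}$ has positive capacity. With $\ell:=A^{\delta_0}$, there is a standard one-dimensional Brownian motion $\beta$ such that
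\begin{equation}\label{radial}
|X_t|=|X_0|+\beta_t-\gamma t+\gamma\ell_t,\qquad t\ge0 .
\end{equation}
\end{proposition}

\begin{proof}
The function $\varrho(x):=|x|$ belongs to $\F$. In polar coordinates $m=2\gamma e^{-2\gamma r}dr\,\sigma(d\theta)$, where $\sigma$ is the uniform probability on $S^2$. For $v\in C_c^\infty$, integration by parts in $r$ gives
\begin{equation}\label{parts}
\E(\varrho,v)=\gamma\int_{S^2}\int_0^\infty\partial_rv(r\theta)\,e^{-2\gamma r}\,dr\,\sigma(d\theta)=\gamma\int v\,dm-\gamma v(0).
\end{equation}
If $v\in\F\cap C_c$, the approximations $\eta_n\cdot(p_t*v)$ of Section~\ref{S2} converge to $v$ both in $\F$ and uniformly. So the outer terms of \eqref{parts} agree for such $v$ too. The Cauchy--Schwarz inequality now gives $|v(0)|\le C\,\E_1(v,v)^{1/2}$, and (c) gives $N^\varrho_t=\gamma\ell_t-\gamma t$. Finally $|\nabla\varrho|=1$ a.e., so $\beta:=M^\varrho$ is a Brownian motion by L\'evy's theorem.
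\end{proof}

The coefficient of $\ell$ is printed as $\pi\gamma$ in the arXiv version of \cite{FL}. Only its positivity matters below.

\section{The semi-martingale property}\label{S4}

Applying (b) to the coordinate functions gives Fukushima's decomposition
\[
X_t=X_0+B_t+N_t ,
\]
where each $B^i$ is a continuous martingale with $\langle B^i\rangle_t=t$. The proof below replaces the smooth measures used in \cite{FL} by the local time argument familiar from the Engelbert--Schmidt zero-one law \cite{ES}.

\begin{theorem}[{cf.\ \cite[\S4]{FL}}]\label{semi}
For q.e.\ $x$, the process $N$ is not of locally bounded variation under $\PP^x$. For $m$-a.e.\ $x$, the process $X$ is not a semi-martingale under $\PP^x$.
\end{theorem}

\begin{proof}
Suppose that $N$ is $\PP^x$-a.s.\ of locally bounded variation, and let $V_t$ be its total variation on $[0,t]$. Compute $d|X|^2$ by It\^o's formula, once from the decomposition of $X$ and once from \eqref{radial}. Since $|X|\,d\ell=0$, we get
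\[
2X\cdot dB+2X\cdot dN+3\,dt=2|X|\,d\beta-2\gamma|X|\,dt+dt .
\]
The parts of bounded variation must agree, so $X\cdot dN=-(1+\gamma|X|)\,dt$, and hence $dt\le|X|\,dV$. It follows that $\{s:X_s=0\}$ is Lebesgue-null. If $L^a_t$ denotes the semi-martingale local time of $|X|$, the occupation formula \cite[VI.1.6]{RY} gives
\begin{equation}\label{div}
V_t\ge\int_0^t\frac{ds}{|X_s|}=\int_0^\infty\frac{L^a_t}{a}\,da .
\end{equation}
By \cite[VI.1.7]{RY}, $a\mapsto L^a_t$ is right-continuous, with jump $2\int_0^t1_{\{X_s=0\}}(\gamma\,d\ell_s-\gamma\,ds)=2\gamma\ell_t$ at $a=0$. It vanishes for $a<0$, so $L^0_t=2\gamma\ell_t$. By \eqref{radial}, $\gamma\ell_t\ge\gamma t-\beta_t-|X_0|$, which is positive for large $t$. For such $t$ the right side of \eqref{div} is infinite, a contradiction.

For the second assertion, (b) and the invariance of $m$ show that for each integer $T\ge1$,
\[
\mathbf{E}^m\sum_{k=0}^{nT-1}|N_{(k+1)/n}-N_{k/n}|^2=nT\,\mathbf{E}^m|N_{1/n}|^2\longrightarrow0\qquad(n\to\infty).
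\]
Along a subsequence these sums tend to $0$ for all $T$, $\PP^x$-a.s., for $m$-a.e.\ $x$. If $X$ were a semi-martingale under such a $\PP^x$, then $N$ would be a continuous semi-martingale of zero quadratic variation. It would then be of locally bounded variation, contrary to the first assertion.
\end{proof}

\end{document}
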